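# Polynomial hulls and $H^\infty$ control without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be the unit circle, let $\rho$ be a $C^2$ function on $\Gamma\times\mathbf C^n$ which tends to infinity, and let $K_t$ be the set where $\rho\le t$. Nothing is assumed about the shape or the topology of $K_t$. We prove that, for almost every $t$, a given fiber of the polynomial hull of $K_t$ is generated by the centers of bounded analytic disks which lie in the boundary of the hull and have boundary values in $\{\rho=t\}$. Up to reparametrization, each is the only disk in the hull through its center. We deduce that the $H^\infty$ control problem for $\rho$, with an inner change of variable allowed, has an essentially unique solution after almost every linear perturbation of the objective, and that this solution is flat. We also prove that if $K\subset\mathbf C^N$ is any compact set and $K(r)$ is its closed $r$-neighborhood, then for almost every $r$ analytic disks are dense in $\partial\widehat{K(r)}\setminus K(r)$.

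---

We ask how much of two conjectures of Helton and Marshall [HMa], one on polynomial hulls and one on $H^\infty$ control, survives when every hypothesis of convexity is dropped.

We write $\widehat X$ for the polynomial hull of a compact set $X\subset\mathbf C^N$, $D$ for the open unit disk, $\Gamma$ for its boundary, and $B$ for the closed unit ball of the space at hand. When $N=n+1$ we write points as $y=(z,w)\in\mathbf C\times\mathbf C^n$, and $X_z$ is the fiber of $X$ over $z$. An *analytic disk* is an analytic map $\phi:D\to\mathbf C^N$, and $\phi(0)$ is its *center*. A bounded disk is *attached* to $X$ if its nontangential boundary values $\phi^*$ lie in $X$ almost everywhere. Such a disk lies in $\widehat X$.

Given a real function $\rho$ on $\Gamma\times\mathbf C^n$, put $K_t=\{\rho\le t\}$. The $H^\infty$ control problem concerns

$$\gamma_\rho=\inf_{f\in H^\infty(D)^n}\ \operatorname*{ess\,sup}_{z\in\Gamma}\rho(z,f(z)).\tag{1}$$

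A competitor with performance $t$ has its graph attached to $K_t$. So (1) is tied to the question of whether $\widehat K_t$ is accounted for by attached disks.

Over $D$, the hull is a union of attached graphs if the fibers of $K_t$ are convex ([AW], [S1]), or if $n=1$ and they are connected and simply connected ([F], [S2], [HMa]). Whittlesey ([W1], [W2]) proved this for smooth strictly hypoconvex fibers. He also showed in [W1] that (1) then has a unique solution and that it is *flat*, meaning that $\rho(z,f(z))$ is constant. Graphs do not suffice in general [HMe]. Hulls filled by multi-sheeted curves were found for special sets in [W3], and by Duval and Lawrence [DL] for two-sheeted tori of winding number one.

For an arbitrary compact set, the hull may contain no nonconstant disk at all ([Sz], [We]). Poletsky's theorem [P] supplies approximate disks, which need not lie in the hull. In $\mathbf C^2$ one obtains true disks where the hull meets the boundary of a surrounding pseudoconvex domain which is locally a continuous graph. This is due to Nemirovski, Reppekus and Shcherbina [NRS], following [Sh], and it fails in higher dimensions. For the related problem of finding disks along which a maximal plurisubharmonic function is harmonic, see [BK], [Du] and [YY]. In the present paper all hypotheses concern the given set, and none concerns its hull.

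We show that hulls without analytic structure are exceptional. In Theorem 3 we prove that, for almost every sublevel set $K_t$ of a $C^2$ exhaustion of $\mathbf C^N$, analytic disks are dense in $\partial\widehat K_t\setminus K_t$. In $\mathbf C^2$ they can be taken attached to $K_t$. In Theorem 4 we return to sets over the circle, and find enough flat attached disks to generate a given fiber of the hull at almost every level. These disks have the form $(\theta,f)$ with $\theta$ inner, and each is determined by its center. In Theorem 5 we obtain existence, uniqueness and flatness for the corresponding control problem.

These statements carry three qualifications: an inner function replaces $z$, some levels are excluded, and not every boundary point lies on a disk. We show in §5 that none of the three can be removed. We do not claim that our disks are continuous up to $\Gamma$.

Throughout, $\rho$ is assumed to satisfy

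$$\left[\begin{array}{l}\text{(a) } \rho:\Gamma\times\mathbf C^n\to\mathbf R \text{ is continuous, and } \rho\to+\infty \text{ uniformly as } |w|\to\infty;\\[2pt] \text{(b) for each } R \text{ there is an } M \text{ such that } \rho(z,w)-M|w|^2\\ \qquad\text{is concave on } \{|w|<R\} \text{ for every } z\in\Gamma.\end{array}\right.\tag{2}$$

Every $C^2$ function satisfies (b). For a function on $\mathbf C^N$, (2) means the same conditions with the variable $z\in\Gamma$ omitted.

The disks in [W1] are followed by the implicit function theorem, with hypoconvexity supplying the invertibility and the compactness. Ours are limits of integral curves of holomorphic vector fields. The main estimate, Theorem 1, says that these curves remain in a slightly larger hull for a definite time. Its proof adapts Ahlfors' proof of Bloch's theorem [Ah]. Carrying second order information from a set to its hull is in the spirit of the interior estimate of Bedford and Taylor [BT]. Lemma 2 is a relative of Alexander's estimate for projections of hulls [Al]. Selecting levels by differentiating monotone functions is a device familiar from the calculus of variations [Str].

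We shall use the following known facts. For (A) and (B) see [St].

**(A)** $\widehat X$ is the maximal ideal space of the closure of the polynomials in $C(X)$. It has a neighborhood basis of bounded polynomial polyhedra $\{\max_j|P_j|<1\}$. Say that compact sets $X_\delta\supset X$ *shrink* to $X$ if every neighborhood of $X$ contains $X_\delta$ for small $\delta$. In that case their hulls shrink to $\widehat X$.

**(B)** (Rossi's local maximum principle.) A $C^2$ function which is strictly plurisubharmonic at a point of $\widehat X\setminus X$ cannot have a local maximum relative to $\widehat X$ at that point.

**(C)** ([Hö], [OT].) Let $U$ be a bounded pseudoconvex open set. If $\Phi$ is plurisubharmonic, every $\bar\partial$-closed $(0,1)$-form $\alpha\in L^2(U,e^{-\Phi})$ equals $\bar\partial g$ with $\int|g|^2e^{-\Phi}\le C\int|\alpha|^2e^{-\Phi}$. Every square integrable analytic function $s$ on $U_{z_0}$ has an analytic extension $S$ with $\int_U|S|^2\le C\int_{U_{z_0}}|s|^2$. The constants depend only on the dimension and on a bound for the diameter of $U$.

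**(D)** ([Be].) For such $U$, let $k(z,w)$ be the Bergman kernel of $U_z$ on the diagonal at $w$. Then $\log k$ is plurisubharmonic on $U$.

**(E)** (Privalov's theorem; see [Pm].) An analytic function on $D$ which has nontangential limit zero on a set of positive measure vanishes identically.

## §1 A flow theorem.

Let $\pi:\mathbf C^N\to\mathbf C^d$ be the projection onto the first $d$ coordinates, where $1\le d\le N$. We shall need $d=1$ and $d=N$. Let $0<c,\delta\le1$. We call a compact set $X'$ a *$(c,\delta)$-collar* of the compact set $X$ if there is an $\epsilon\in(0,\sqrt\delta\,]$ such that every $y\in X$ admits an $N\times N$ matrix $A$ with

$$y+AB\subset X',\qquad \|A\|\le\sqrt\delta,\qquad \|\pi A\|\le\epsilon,\qquad \det A=c\,\epsilon\,\delta^{N/2}.\tag{3}$$

The norms are operator norms. Since $A$ may be multiplied by a scalar of modulus at most one, it is enough to have $|\det A|\ge c\epsilon\delta^{N/2}$. The model, for $d=N$ and $\epsilon=\sqrt\delta$, is an ellipsoid with one complex axis of size $\delta$ and the others of size $\sqrt\delta$.

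If $a_j$ is the $j$-th row of $A$, then the section of $AB$ by $\{y_j=0\}$ is an ellipsoid $A'B$ in $\mathbf C^{N-1}$ with

$$\|A'\|\le\|A\|,\qquad |\det A'|=|\det A|/|a_j|.\tag{4}$$

To see this, multiply $A$ on the right by a unitary matrix so that $a_j$ has only one nonzero entry.

**Lemma 1.** *Let $X'$ be a $(c,\delta)$-collar of $X$, and let $Z$ be the compact set of pairs $(y,A)$ with $y\in X$ which satisfy (3). Then $\widehat Z$ projects onto $\widehat X$, and every $(y,A)\in\widehat Z$ satisfies (3) with $\widehat{X'}$ in place of $X'$. In particular $\widehat{X'}$ is a $(c,\delta)$-collar of $\widehat X$, with the same $\epsilon$.*

*Proof.* The norm conditions are convex, the determinant is a polynomial, and $(y,A)\mapsto y+Av$ is a polynomial map for each $v\in B$. So (3) passes to the hulls. For the same reason $\widehat Z$ projects into $\widehat X$.

Suppose that $a$ is not in the projection of $\widehat Z$. The functions $y_j-a_j$ have no common zero on $\widehat Z$, so by (A) there are polynomials $g_j$ with

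$$\Bigl|1-\sum_j(y_j-a_j)g_j(y,A)\Bigr|\le\tfrac12\quad\text{on }Z.$$

The set $Z$ is invariant under right multiplication of $A$ by $SU(N)$. After averaging, we may assume that the $g_j$ are invariant under $SU(N)$, and hence under its complexification $SL(N,\mathbf C)$. Fix a matrix $A_0$ of determinant $c\epsilon\delta^{N/2}$. Then $g_j(y,A)=g_j(y,A_0)$ on $Z$. The polynomial $1-\sum(y_j-a_j)g_j(y,A_0)$ equals $1$ at $a$ and has modulus at most $\frac12$ on $X$. Thus $a\notin\widehat X$. $\square$

Now let $N=n+1\ge2$. To an analytic map $F=(F_1,\dots,F_n)$ and a number $\delta$ we associate the holomorphic vector field $Y$ defined by

$$Yg=\delta^{N/2}\det\frac{\partial(g,F_1,\dots,F_n)}{\partial(y_1,\dots,y_N)}.\tag{5}$$

**Theorem 1.** *Let $X'$ be a $(c,\delta)$-collar of $X$. Let $\sqrt\delta\le r\le1$, and let $y_0\in\widehat X$ satisfy $\operatorname{dist}(\pi y_0,\pi X)\ge2r$. Suppose that $F$ is analytic near $\widehat{X'}$ and that $|F(x)|\le1$ for all $x\in\widehat{X'}$ with $|\pi x-\pi y_0|<r$. Then the integral curve of $Y$ starting at $y_0$ exists and remains in $\widehat{X'}$ for all complex times $\tau$ with*

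$$|\tau|<T=\frac{c^2r^2}{2e^2(4N)^N}.$$

*Remark.* The time $T$ does not depend on $\delta$.

*Proof.* Let $U=\{\max|P_j|<1\}$ be a bounded polynomial polyhedron containing $\widehat{X'}$, with $F$ analytic near $\overline U$. Write $\Phi_\tau$ for the flow of $Y$. For $x\in U$, let $R(x)$ be the largest $R\le1$ such that $\Phi_\tau(x)$ exists and lies in $U$ for $|\tau|<R$. The function $R$ is positive and lower semicontinuous. Since $U$ can be taken arbitrarily close to $\widehat{X'}$, it suffices to prove that $R(y_0)\ge T$.

We first construct a support function for $R$ at any point $x$ with $R(x)<1$. Since $Y$ is bounded and analytic near $\overline U$, the curve $\tau\mapsto\Phi_\tau(x)$ extends to a disk of radius larger than $R(x)$. By the maximality of $R(x)$, there are $j$ and $\tau_0$ with $|\tau_0|=R(x)$ and $|P_j(\Phi_{\tau_0}(x))|=1$. By Hopf's lemma, the $\tau$-derivative of $P_j(\Phi_\tau(x))$ is nonzero at $\tau_0$. Hence the equation

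$$P_j(\Phi_{\tau(x')}(x'))=P_j(\Phi_{\tau_0}(x)),\qquad\tau(x)=\tau_0,$$

defines an analytic function $\tau(x')$ near $x$. We have $R(x')\le|\tau(x')|$, with equality at $x$. Also $\tau(\Phi_s(x'))=\tau(x')-s$ for small $s$, so

$$Y\tau=-1.\tag{6}$$

Let $\chi(R)=R-\log R$, which decreases on $(0,1]$. For $(y,A)\in\widehat Z$ and $|v|<1$ put

$$x=y+Av,\qquad\alpha=1-|v|^2,\qquad\beta=1-r^{-2}|\pi x-\pi y_0|^2.$$

By Lemma 1, $x\in\widehat{X'}$. Let $\kappa>0$, and on the set where $\beta>0$ consider

$$H(y,A,v)=\chi(R(x))+|F(x)|^2+2N\log(\alpha\beta)+\kappa\Bigl(|y|^2+\sum|A_{ij}|^2\Bigr).$$

This function is upper semicontinuous and tends to $-\infty$ as $\alpha\beta\to0$, so it attains its maximum. We claim that at a maximum point

$$R(x)\ge e^2T(\alpha\beta)^{2N}.\tag{7}$$

This is clear if $R(x)=1$, so suppose that $R=R(x)<1$. Replace $R(\cdot)$ by $|\tau(\cdot)|$ in $H$. We obtain a smooth function $\widetilde H\le H$, which has a local maximum on $\widehat Z\times B$ at the same point. The Levi form of $\chi(|\tau|)+|F|^2$ at $x$ is

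$$G(\xi)=\frac{|d\tau(\xi)|^2}{4R}+|dF(\xi)|^2.$$

By (5) and (6), its determinant is $\delta^{-N}/(4R)$. The Levi forms of $-\log\alpha$ and $-\log\beta$ are at most $\alpha^{-2}|dv|^2$ and $r^{-2}\beta^{-2}|\pi\,dx|^2$ respectively.

First vary $v$. Since $\|\pi A\|\le\epsilon\le r$, maximality gives

$$G(A\eta)\le\Lambda|\eta|^2\quad(\eta\in\mathbf C^N),\qquad\text{where }\Lambda=4N(\alpha\beta)^{-2}.$$

The form $\eta\mapsto G(A\eta)$ has determinant $c^2\epsilon^2/(4R)$, so its least eigenvalue is at least $c^2\epsilon^2/(4R\Lambda^{N-1})$. Since $|\pi\xi|\le\epsilon|A^{-1}\xi|$, we get

$$G(\xi)\ge\frac{c^2}{4R\Lambda^{N-1}}\,|\pi\xi|^2.$$

Next fix $v$ and vary $(y,A)$. We have $|\pi y-\pi y_0|<r+\epsilon\le2r$, so $y\notin X$ and $(y,A)\in\widehat Z\setminus Z$. The Levi form of $-2N\log\beta$ is at most $\Lambda|\pi\xi|^2/(2r^2)$. If we had $c^2/(4R\Lambda^{N-1})\ge\Lambda/(2r^2)$, the term containing $\kappa$ would make $\widetilde H$ strictly plurisubharmonic in $(y,A)$ at the maximum point, contrary to (B). Therefore $R>c^2r^2/(2\Lambda^N)$, which is (7).

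From (7), $R\le1$ and $|F|\le1$ we obtain $\max H\le-\log T+O(\kappa)$. By Lemma 1 there is a point $(y_0,A_0)\in\widehat Z$, and $H(y_0,A_0,0)\ge-\log R(y_0)$. Letting $\kappa\to0$ gives $R(y_0)\ge T$. $\square$

## §2 Construction and extension of the integral curves.

To use Theorem 1 we need bounded maps $F$ for which $Y$ does not tend to zero with $\delta$. We first reduce boundedness to an $L^2$ estimate. Like Lemma 1, the next lemma is also valid for $N=1$.

**Lemma 2.** *Let $X'$ be a $(c,\delta)$-collar of $X$, and let $S$ be analytic near $\widehat{X'}$. Then, with $C$ depending only on $N$ and $c$,*

$$\operatorname{dist}(\pi y,\pi X)^2\,|S(y)|^2\le C\delta^{-N}\int_{\widehat{X'}}|S|^2\qquad(y\in\widehat X).$$

*Proof.* Let the left side attain its maximum over $\widehat X$ at $p$. We may assume that $|S(p)|=1$ and that $2\sigma=\operatorname{dist}(\pi p,\pi X)>0$. Then $|S|\le2$ on the compact set $Q=\{y\in\widehat X:|\pi y-\pi p|\le\sigma\}$. Let $E=\{y\in Q:|S(y)|^2\ge\frac12\}$. For $j\le d$, let $E_j\subset\mathbf C$ be the image of $E$ under the $j$-th coordinate.

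By Lemma 1 and (4), for each $y\in E$ the set $\widehat{X'}\cap\{x_j=y_j\}$ contains an ellipsoid centered at $y$ of volume at least $\delta^N/C$. The mean value inequality and Fubini's theorem give

$$\operatorname{area}(E_j)\le a,\qquad\text{where }a=C\delta^{-N}\int_{\widehat{X'}}|S|^2>0.$$

It remains to bound $a/\sigma^2$ below by a constant depending only on $N$.

Choose smooth compactly supported functions $0\le\chi_j\le1$ on $\mathbf C$, equal to $1$ on $E_j$, with integral at most $2a$. Let $u_j$ be the logarithmic potential with $\partial^2u_j/\partial\zeta\partial\bar\zeta=\chi_j$, normalized by $u_j(p_j)=0$. Its gradient is bounded by a constant times $\chi_j*|\zeta|^{-1}$, and hence by an absolute constant times $\sqrt a$. Consider

$$H(y)=|S(y)|^2-5\sigma^{-2}|\pi y-\pi p|^2+\Bigl(5\sigma^{-2}\sum_{j\le d}u_j(y_j)+\kappa|y-p|^2\Bigr).$$

If $a/\sigma^2$ is sufficiently small, then for small $\kappa>0$ the term in parentheses has modulus less than $\frac12$ on $Q$. Now $H(p)=1$, while $H<1$ on $Q\setminus E$ and at the points of $Q$ where $|\pi y-\pi p|=\sigma$. So $H$ has a local maximum relative to $\widehat X$ at a point of $E$. It is strictly plurisubharmonic there, contrary to (B). $\square$

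Let compact sets $E_\delta\subset\mathbf C^n$ be given for small $\delta>0$. We call a point $w_0$ common to all of them a *regular peak point* of $(E_\delta)$ if there are a closed ball $V$ centered at $w_0$, a strictly plurisubharmonic $C^2$ function $q$ near $V$, and a constant $C$, such that

$$dq(w_0)\ne0,\qquad q\le q(w_0)+C\delta\quad\text{on }E_\delta\cap V\text{ for all small }\delta.\tag{8}$$

**Lemma 3.** *Let $X_\delta\subset\mathbf C^N$ be uniformly bounded polynomially convex compact sets. Let $w_0$ be a regular peak point of their fibers over $z_0$, and put $y_0=(z_0,w_0)$. Then for small $\delta$ there are bounded pseudoconvex open sets $U_\delta\supset X_\delta$ and analytic maps $F^\delta:U_\delta\to\mathbf C^n$ such that*

$$\int_{U_\delta}|F^\delta|^2+\int_{(U_\delta)_{z_0}}|F^\delta|^2\le C\delta^N,$$

*and such that $F_1^\delta(y_0)$ and $\delta^{N/2}\det(\partial F^\delta/\partial w)(y_0)$ are nonzero and independent of $\delta$.*

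*Proof.* Assume $w_0=0$. After shrinking $V$, a multiple $\ell$ of the Levi polynomial of $q$ satisfies $\ell(0)=0$, $d\ell(0)\ne0$ and

$$\operatorname{Re}\ell(w)+|w|^2<C_0\delta\quad\text{on }(X_\delta)_{z_0}\cap V.$$

By (A) there are uniformly bounded polynomial polyhedra $U_\delta\supset X_\delta$ such that this inequality persists on $(U_\delta)_{z_0}\cap V$. We may assume that $(\ell,w')$ are coordinates near $V$, where $w'=(w_2,\dots,w_n)$. Put

$$\Lambda=C_0+1-\ell/\delta,\qquad s_1=\Lambda^{-N},\qquad s_j=\delta^{-1/2}w_j\Lambda^{-N}\quad(2\le j\le n).$$

At $0$, the value of $s_1$ is a nonzero constant, and the Jacobian determinant of $s$ is a nonzero constant times $\delta^{-1-(n-1)/2}=\delta^{-N/2}$.

Write $a=\ell/\delta$ and $b=w'/\sqrt\delta$. On $(U_\delta)_{z_0}\cap V$ we have $\operatorname{Re}\Lambda\ge1+|b|^2$ and $|a|\le(C_0+2)|\Lambda|$. Therefore

$$\int_{(U_\delta)_{z_0}\cap V}|s|^2\le C\delta^{2+(n-1)}\int_{\mathbf C\times\mathbf C^{n-1}}(1+|a|+|b|^2)^{1-2N}\le C\delta^N.$$

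The last integral converges because $\{|a|+|b|^2\le R\}$ has volume proportional to $R^N$ and $2N-1>N$.

Fix a cutoff function $\chi$, supported in the interior of $V$ and equal to $1$ near $0$. Solve $\bar\partial g=s\,\bar\partial\chi$ on $(U_\delta)_{z_0}$ by (C), with the weight $\Phi=(2n+2)\log|w|$. Then $g$ is analytic near $0$ and is $O(|w|^2)$ there. So $\chi s-g$ is analytic, has the same $1$-jet at $0$ as $s$, and has square integral at most $C\delta^N$. Extend it to $U_\delta$ by (C). $\square$

**Theorem 2.** *Let $X\subset\mathbf C^N$ be compact, $N\ge2$. Suppose that for a fixed $c$ and all small $\delta$ the set $X'_\delta$ is a $(c,\delta)$-collar of $X$ and $X''_\delta$ is a $(c,\delta)$-collar of $X'_\delta$, and that the $X''_\delta$ shrink to $X$. Put*

$$M=\{y\in\widehat X:\pi y\notin\pi X\}.$$

*Let $y_0=(z_0,w_0)\in M$, where $w_0$ is a regular peak point of the fibers of the sets $\widehat{X''_\delta}$ over $z_0$. Then there is an analytic disk $\phi=(\theta,f):D\to M$ with center $y_0$ such that:*

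*(a) $\theta'(0)\ne0$ and $\phi(D)\subset\partial\widehat X$;*

*(b) $\pi\phi^*\in\pi X$ almost everywhere on $\Gamma$;*

*(c) every analytic disk in $M$ with center $y_0$ equals $\phi\circ\omega$ for some analytic $\omega:D\to D$ with $\omega(0)=0$.*

*Proof.* Apply Lemma 3 to the sets $\widehat{X''_\delta}$. Let $Y_\delta$ be the field (5) formed with $F^\delta$, and let

$$J_\delta=Y_\delta z=\delta^{N/2}\det(\partial F^\delta/\partial w).$$

Then $J_\delta(y_0)$ is a nonzero constant.

Let $0<r\le1$, and let $y\in\widehat X$ satisfy $\operatorname{dist}(\pi y,\pi X)\ge3r$. For $\delta$ small, depending only on $r$, the set $\pi X'_\delta$ lies within distance $r$ of $\pi X$. Lemma 2, applied to $X'_\delta$ and $X''_\delta$, then shows that $|F^\delta(x)|\le C/r$ for $x\in\widehat{X'_\delta}$ with $|\pi x-\pi y|<r$. Apply Theorem 1 to $rF^\delta/C$. We find that the integral curve of $Y_\delta$ from $y$ stays in $\widehat{X'_\delta}$ for $|\tau|<T(r)$, where $T(r)>0$ is independent of $\delta$ and $y$.

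These curves are uniformly bounded. Hence $J_\delta$ is bounded on each compact subset of $M$ as $\delta\to0$. After decreasing $T(r)$, we may assume that the curves stay within distance $r$ of $y$. Every sequence $\delta\to0$ then has a subsequence along which they converge to an analytic map of $\{|\tau|<T(r)\}$ into $M$. We call such a map a *limit curve at $y$*.

We claim the following.

$(*)$ *Let $\mathcal C\subset M$ be a germ of an irreducible analytic curve at $y$, on which $z$ is not constant. Then every limit curve at $y$ lies in $\mathcal C$ for small $\tau$.*

Let $G$ be the intersection of $\mathcal C$ with a small closed ball about $y$, and let $G_0$ be its intersection with the boundary of that ball. Then $G$ is polynomially convex and $y\in\widehat{G_0}\subset G$. Also $\pi y\notin\pi G_0$, since $y$ is isolated in its level set of $z|_{\mathcal C}$. By Lemma 1,

$$G'_\delta=\{x\in\widehat{X'_\delta}:\operatorname{dist}(x,G_0)\le\sqrt\delta\}$$

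is a $(c,\delta)$-collar of $G_0$. Its hull lies in $\widehat{X'_\delta}$, where we have the bound for $F^\delta$. Apply Theorem 1 to $G_0$ and $G'_\delta$, with a smaller $r$. The integral curve of $Y_\delta$ from $y$ stays in $\widehat{G'_\delta}$ for a time independent of $\delta$. These hulls shrink to $\widehat{G_0}$, which proves $(*)$.

The germs of irreducible analytic curves contained in $M$, based at all points of $M$, form a possibly disconnected Riemann surface, with the local normalizations as charts. The base point map $\iota$ is analytic. A nonconstant analytic map of a disk into $M$ lifts to this surface: each parameter value is sent to the germ of the image there.

Fix a limit curve $\gamma_0$ at $y_0$. It satisfies $(z\circ\gamma_0)'(0)\ne0$. Let $\sigma_0$ be its germ, and let $\Sigma$ be the component containing $\sigma_0$. The function $z\circ\iota$ is bounded and nonconstant on $\Sigma$. So there is a universal covering $\lambda:D\to\Sigma$ with $\lambda(0)=\sigma_0$. We define $\phi=(\theta,f)=\iota\circ\lambda$.

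Consider a nonconstant disk in $M$ with center $y_0$. It cannot lie in $\{z=z_0\}$, because by (8) the strictly plurisubharmonic function $q$ would then have a local maximum along it. By $(*)$, its germ is $\sigma_0$. Hence it lifts to $\Sigma$, and then through $\lambda$. This proves (c). Applying (c) to $\gamma_0$ shows that $\theta'(0)\neq0$.

Choose a sequence $\delta\to0$ along which $J_\delta\circ\phi$ converges locally uniformly to an analytic function $J$ on $D$. Then $J(0)\ne0$. By the $L^2$ bound in Lemma 3, $F^\delta\to0$ locally uniformly on $\operatorname{int}\widehat X$. So $J$ vanishes on the open set $\phi^{-1}(\operatorname{int}\widehat X)$, which must therefore be empty. This completes (a).

To prove (b), let $\zeta\in D$ satisfy $\operatorname{dist}(\pi\phi(\zeta),\pi X)\ge3r$. We claim that

$$T(r)\,|J(\zeta)|\le(1-|\zeta|^2)\,|\theta'(\zeta)|.\tag{9}$$

We may assume $J(\zeta)\ne0$. Along a further subsequence we obtain a limit curve $\gamma$ at $\phi(\zeta)$ with $(z\circ\gamma)'(0)=J(\zeta)$. By $(*)$ its germ is $\lambda(\zeta)$. So $\gamma=\phi\circ\omega$, where $\omega$ maps $\{|\tau|<T(r)\}$ into $D$ and $\omega(0)=\zeta$. Thus $J(\zeta)=\theta'(\zeta)\omega'(0)$, and (9) follows from the Schwarz lemma.

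Suppose that $\phi$ has a nontangential limit belonging to $M$ at some point of $\Gamma$. In each Stolz angle at that point, (9) eventually holds with a fixed $r$. Its right side tends to zero, by Cauchy's estimate in a larger angle. So $J$ has nontangential limit zero there. By (E), such points form a null set. $\square$

## §3 Polynomial hulls of almost all sublevel sets.

We call an increasing family $(E_t)_{t\in\mathbf R}$ of compact subsets of $\mathbf C^m$ *thick* if for each $t_0$ there is a $c>0$ with the following property. Whenever $t\le t_0$, $0<\delta\le1$ and $y\in E_t$, there is a matrix $A$ with

$$y+AB\subset E_{t+\delta},\qquad\|A\|\le\sqrt\delta,\qquad|\det A|\ge c\,\delta^{(m+1)/2}.\tag{10}$$

This says that $E_{t+\delta}$ is a $(c,\delta)$-collar of $E_t$, with $\pi$ the identity and $\epsilon=\sqrt\delta$. By Lemma 1, the hulls of a thick family form a thick family. By repeated use of (4), so do its sections by a complex affine subspace.

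The sublevel sets of a function $\rho$ on $\mathbf C^m$ satisfying (2) are thick. Indeed, there is an $M\ge1$ such that each $y\in K_{t_0}$ admits a vector $a$ with $|a|\le M$ and

$$\rho(y+\xi)\le\rho(y)+\operatorname{Re}\langle\xi,a\rangle+M|\xi|^2\qquad(|\xi|\le1).$$

Let $A$ act as $\delta/(2M)$ on a complex line containing $a$, and as $\sqrt\delta/(2M)$ on its orthogonal complement. Then (10) holds. Likewise, for $\rho$ on $\Gamma\times\mathbf C^n$, the families $((K_t)_z)$ are thick, uniformly in $z\in\Gamma$.

By a regular peak point *at level $t$* we mean a regular peak point of $(E_{t+\delta})$.

**Lemma 4.** *Let $(E_t)$ be a thick family of polynomially convex sets in $\mathbf C^m$. For almost every $t$ the following hold.*

*(a) $E_t$ is the polynomial hull of the closure of the set of regular peak points at level $t$.*

*(b) Every open set $O$ which meets $\partial E_t$ contains a point $y_0\in\partial E_t$ which is a regular peak point at level $t$ of $(E_s\cap L)$, for some affine subspace $L$ of dimension $k\ge1$. Moreover, $y_0$ and $L$ can be chosen so that either $k=m$, or $y_0$ is the center of a nonconstant analytic disk in $\partial E_t\cap O$.*

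*Proof.* Choose a countable family $\mathcal Q$ of real polynomials on $\mathbf C^m$, dense for $C^2$ convergence on compact sets, each having only countably many critical points. By Sard's theorem, such a family is obtained by adding small linear functions to the polynomials with rational coefficients. For $q\in\mathcal Q$ and a closed ball $V$ with rational center and radius, put

$$\mu_{q,V}(t)=\max\{q(y):y\in E_t\cap V\}.$$

This function is nondecreasing on the interval where $E_t\cap V\neq\emptyset$. Discard the left endpoint of that interval, and all $t$ in it at which $\mu_{q,V}$ has no finite derivative. For each critical point $y$ of each $q\in\mathcal Q$, also discard $\inf\{t:y\in E_t\}$. We have discarded a null set. Fix a remaining $t$. Since $E_s\subset\operatorname{int}E_t$ for $s<t$, no $q\in\mathcal Q$ has a critical point on $\partial E_t$.

Suppose that $\mu_{q,V}(t)$ is attained at a point $y_0\in\operatorname{int}V$ where the Levi form of $q$ is positive on a subspace of dimension $k\ge1$. Then $y_0\in\partial E_t$, so $dq(y_0)\neq0$. Perturb the subspace so that $dq(y_0)$ does not vanish on it, and let $L$ be its translate through $y_0$. Since $\mu_{q,V}(t+\delta)\le q(y_0)+C\delta$ for small $\delta$, the point $y_0$ is a regular peak point of $(E_s\cap L)$ at level $t$.

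For (a), take $V$ with $E_t\subset\operatorname{int}V$. Given a holomorphic polynomial $P$ and $\kappa>0$, approximate $\operatorname{Re}P+\kappa|y|^2$ on $V$ by a strictly plurisubharmonic $q\in\mathcal Q$. The preceding paragraph applies with $k=m$. It follows that the maximum of $\operatorname{Re}P$ on $E_t$ equals its supremum over the regular peak points. This proves (a).

For (b), consider all $C^2$ functions which have a local maximum relative to $E_t$ at some point of $O$. Let $k$ be the largest number of positive Levi eigenvalues that such a function has at that point. We have $k\ge1$. To see this, take $a\notin E_t$ very near a point of $\partial E_t\cap O$, and consider $\exp(-\Lambda|y-a|^2)$, with $\Lambda$ large, at a point of $E_t$ nearest to $a$.

Take a function which realizes $k$, and subtract a small quadratic term to make its maximum strict. Approximate it by some $q\in\mathcal Q$ on a small rational ball $V\subset O$ containing the maximum point in its interior. Then $\mu_{q,V}(t)$ is attained at an interior point $y_0$ of $V$, where $q$ has $k$ positive Levi eigenvalues. This gives $y_0$ and $L$.

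Suppose that $k<m$. Let $\Pi\supset L$ be an affine subspace of dimension $k+1$, let $V_0\subset V$ be a closed ball centered at $y_0$, and put $X=E_t\cap\Pi\cap\partial V_0$. We claim that

$$\widehat X=E_t\cap\Pi\cap V_0.\tag{11}$$

The right side is polynomially convex and contains $X$. If it contained a point $p\notin\widehat X$, some function $q_1=\operatorname{Re}P+\kappa|y|^2$ with $\kappa>0$ would be larger at $p$ than anywhere on $X$. For large $\Lambda$, the maximum of $q_1-\Lambda\operatorname{dist}(\cdot,\Pi)^2$ on $E_t\cap V_0$ would then be attained in the interior of $V_0$. The Levi form of this function is positive in the $k+1$ directions of $\Pi$. This contradicts the choice of $k$, and (11) follows.

Choose coordinates $(z,w)$ on $\Pi$ with $L=\{z=0\}$. Apply Theorem 2 in $\Pi$, with $\pi$ the identity and

$$X'_\delta=\{y\in E_{t+\delta}\cap\Pi:\operatorname{dist}(y,X)\le\sqrt\delta\},\qquad X''_\delta=\{y\in E_{t+2\delta}\cap\Pi:\operatorname{dist}(y,X)\le2\sqrt\delta\}.$$

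These are collars because $(E_s\cap\Pi)$ is thick. The peak point hypothesis holds because $\widehat{X''_\delta}\subset E_{t+2\delta}$. We obtain a nonconstant disk with center $y_0$ in the boundary of $\widehat X$ relative to $\Pi$. By (11), the part of this disk near its center lies in $\partial E_t\cap O$. $\square$

**Theorem 3.** *Let $\rho$ satisfy (2) on $\mathbf C^N$, $N\ge2$, and put $S_t=\partial\widehat K_t\setminus K_t$.*

*(a) For almost every $t$, the union of the nonconstant analytic disks contained in $S_t$ is dense in $S_t$.*

*(b) If $N=2$, then for almost every $t$ the union of those disks in $S_t$ which are attached to $\{\rho=t\}$ is already dense in $S_t$.*

*(c) Let $L$ be a complex hyperplane in $\mathbf C^N$. For almost every $t$, the set $\widehat K_t\cap L$ is the polynomial hull of $(K_t\cap L)\cup\overline{C_t}$, where $C_t$ is the set of centers in $L$ of disks in $S_t$ attached to $\{\rho=t\}$.*

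*Proof.* Apply Lemma 4(b) to $E_t=\widehat K_t$, with $O$ disjoint from $K_t$. The case $k=N$ is excluded by (B). This proves (a).

Next let $y_0\notin K_t$ be a regular peak point at level $t$ of $(\widehat K_s\cap L)$, for some hyperplane $L$. Apply Theorem 2 with $\pi$ the identity, $X=K_t$, $X'_\delta=K_{t+\delta}$ and $X''_\delta=K_{t+2\delta}$. We get a disk in $S_t$ with center $y_0$. Almost all of its boundary values lie in $K_t\cap\partial\widehat K_t$, which is contained in $\{\rho=t\}$. If $N=2$, the subspace in Lemma 4(b) is a hyperplane, so (b) follows. For (c), apply Lemma 4(a) to $(\widehat K_s\cap L)$. $\square$

**Corollary.** *Let $K\subset\mathbf C^N$ be any nonempty compact set, $N\ge2$, and let $K(r)=K+rB$. For almost every $r>0$, the nonconstant analytic disks in $\partial\widehat{K(r)}\setminus K(r)$ have dense union in that set. If $N=2$, they may be taken attached to $\partial K(r)$.*

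*Proof.* The function $\rho(y)=\operatorname{dist}(y,K)^2$ satisfies (2), since $\rho(y)-|y|^2$ is an infimum of affine functions. $\square$

We return to functions $\rho$ on $\Gamma\times\mathbf C^n$. We call a bounded analytic disk $\phi=(\theta,f)$ a *leaf at level $t$* if:

(i) $\theta$ is an inner function, $\theta'(0)\ne0$, and $\rho(\phi^*)=t$ almost everywhere;

(ii) $\phi(D)\subset\partial\widehat K_t$;

(iii) every analytic disk in $\widehat K_t$ with center $\phi(0)$ equals $\phi\circ\omega$ for some analytic $\omega:D\to D$ with $\omega(0)=0$.

By the Schwarz lemma, a leaf at a given level is determined by its center up to a rotation of $D$.

**Theorem 4.** *Let $\rho$ satisfy (2) on $\Gamma\times\mathbf C^n$, $n\ge1$. Fix $z_0\in D$, and let $E_t$ be the fiber of $\widehat K_t$ over $z_0$. Let $C_t$ be the set of $w$ such that $(z_0,w)$ is the center of a leaf at level $t$.*

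*(a) For every $t$, each regular peak point of $(E_s)$ at level $t$ belongs to $C_t$.*

*(b) For almost every $t$, $E_t$ is the polynomial hull of $\overline{C_t}$.*

*(c) For almost every $t$, the union of $C_t$ and the nonconstant analytic disks in $\partial E_t$ is dense in $\partial E_t$. If $n=1$, then $C_t$ itself is dense in $\partial E_t$.*

*If $\rho(z,sw)=s^2\rho(z,w)$ for $s>0$, then (b) and (c) hold for every $t>0$.*

*Proof.* Take $\pi(z,w)=z$ and $X=K_t$. For $0<\epsilon\le\sqrt\delta$ put

$$X'_\delta=K_{t+\delta}+(\epsilon\overline D\times\{0\}),\qquad X''_\delta=K_{t+2\delta}+(2\epsilon\overline D\times\{0\}).$$

Consider the block diagonal matrices with blocks $\epsilon$ and $A$, where $A$ is given by (10) in a fiber over $\Gamma$. They show that $X'_\delta$ is a $(c,\delta)$-collar of $X$ and that $X''_\delta$ is a $(c,\delta)$-collar of $X'_\delta$. The constant $c$ is independent of $\delta$ and $\epsilon$, and is uniform for $t\le t_0$.

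For fixed $\delta$, the hulls of $X'_\delta$ and $X''_\delta$ shrink to $\widehat K_{t+\delta}$ and $\widehat K_{t+2\delta}$ as $\epsilon\to0$. Apply Lemma 1, take the vertical sections (4) of the resulting ellipsoids, and let $\epsilon\to0$ along a subsequence. This shows that $(E_t)$ is thick. So (b) and (c) follow from (a) and Lemma 4. The last assertion follows by dilating $w$.

To prove (a), let $w_0$ be a regular peak point at level $t$, and put $y_0=(z_0,w_0)$. Then $y_0\in\widehat K_t$ by (A). Choose $\epsilon=\epsilon(\delta)$ so small that (8) holds, with a larger $C$, on the fibers of $\widehat{X''_\delta}$ over $z_0$. Theorem 2 gives a disk $\phi=(\theta,f)$ with $\theta$ inner and $\theta'(0)\ne0$ which satisfies (ii). It also satisfies (iii), because every disk in $\widehat K_t$ with center $y_0$ lies over $D$. It remains to show that $\rho(\phi^*)=t$ almost everywhere.

Let $U_\delta\supset\widehat K_{t+2\delta}$ be the open set given by Lemma 3. Let $k_\delta$ be its fiberwise Bergman kernel, and put $u_\delta=\log(\delta^Nk_\delta)$. Testing with $F^\delta_1$ shows that $u_\delta(y_0)\ge-C$. The closure of $\phi(D)$ is compact in $U_\delta$. So (D), upper semicontinuity and Fatou's lemma give

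$$-C\le u_\delta(y_0)\le\frac1{2\pi}\int_0^{2\pi}u_\delta(\phi^*(e^{is}))\,ds.\tag{12}$$

Let $(z,w)\in\widehat K_t$ with $z\in\Gamma$. Since $z$ is a peak point of the disk algebra, $w$ lies in the hull of $(K_t)_z$. By Lemma 1 in $\mathbf C^n$, the set $(U_\delta)_z$ contains an ellipsoid centered at $w$ of volume at least $\delta^{n+1}/C$. Hence $u_\delta(z,w)\le C$, uniformly in $z$, $w$ and $\delta$.

If $\rho(z,w)<t$, then $w$ is an interior point of $(K_t)_z$, so $k_\delta(z,w)$ is bounded as $\delta\to0$. If $\rho(z,w)>t$, then $w\notin(K_t)_z$. In that case Lemma 2 in $\mathbf C^n$, applied to $(K_t)_z$ and $(K_{t+\delta})_z$ with $\pi$ the identity, gives $k_\delta(z,w)=O(\delta^{-n})$. In both cases $u_\delta(z,w)\to-\infty$. By (12) and Fatou's lemma, the set where $\rho(\phi^*)\ne t$ has measure zero. $\square$

## §4 The $H^\infty$ control problem.

Theorem 4 suggests how (1) should be posed without convexity: the graph $(z,f(z))$ is replaced by a disk $(\theta,f)$ with $\theta$ inner. Call a pair $(\theta,f)$ *admissible* if $\theta$ is inner, $\theta(0)=0$ and $f\in H^\infty(D)^n$. For $b\in\mathbf C^n$ consider

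$$\gamma(b)=\inf_{(\theta,f)\ \mathrm{admissible}}\Bigl(\operatorname*{ess\,sup}_\Gamma\rho(\theta,f)-\operatorname{Re}\langle f(0),b\rangle\Bigr).\tag{13}$$

Clearly $\gamma(0)\le\gamma_\rho$. Equality holds whenever the hulls $\widehat K_t$ over $D$ are unions of attached graphs.

**Theorem 5.** *Suppose that $\rho$ satisfies (2) and that $\rho(z,w)/|w|\to\infty$ uniformly as $|w|\to\infty$. For almost every $b\in\mathbf C^n$, the infimum (13) is attained by a pair $(\theta,f)$ for which $\rho(\theta,f)$ is constant almost everywhere on $\Gamma$. The minimizers are exactly the pairs $(\theta\circ\omega,f\circ\omega)$ with $\omega$ inner and $\omega(0)=0$. Furthermore, $\gamma(0)$ is the least $t$ for which $\widehat K_t$ has a point over $z=0$.*

*Proof.* Let $E_t$ be the fiber of $\widehat K_t$ over $0$, and put $h(w)=\min\{t:w\in E_t\}$. Constant graphs show that $h$ is finite. By (A), the minimum is attained and $h$ is lower semicontinuous. Since $h(w)\ge\min\{\rho(z,w'):z\in\Gamma,\ |w'|\ge|w|\}$, we have $h(w)/|w|\to\infty$. So

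$$h^*(b)=\max_w\bigl(\operatorname{Re}\langle w,b\rangle-h(w)\bigr)$$

is a finite convex function. An admissible pair with $\operatorname{ess\,sup}\rho(\theta,f)=s$ is a disk in $\widehat K_s$, so $h(f(0))\le s$. Therefore $\gamma(b)\ge-h^*(b)$.

By Alexandrov's theorem (see [EG]), a finite convex function has a second order Taylor expansion almost everywhere. Let $b\ne0$ be a point where $h^*$ has one, and let $w_b$ be the gradient of $h^*$ there. Every maximizer in the definition of $h^*(b)$ is a subgradient, so $w_b$ is the only maximizer. There is an $M>0$ such that, for small $\xi$,

$$h^*(b+\xi)\le h^*(b)+\operatorname{Re}\langle w_b,\xi\rangle+M|\xi|^2.$$

Insert this in $h(w)\ge\operatorname{Re}\langle w,b+\xi\rangle-h^*(b+\xi)$, with $\xi=(w-w_b)/(2M)$. For $w$ near $w_b$ we obtain

$$h(w)\ge h(w_b)+\operatorname{Re}\langle w-w_b,b\rangle+\frac{|w-w_b|^2}{4M}.$$

The right side is strictly plurisubharmonic and has nonzero differential at $w_b$. So $w_b$ is a regular peak point at level $t=h(w_b)$. By Theorem 4(a), there is a leaf $(\theta,f)$ at level $t$ with center $(0,w_b)$. It is admissible and flat, and it gives the value $-h^*(b)$ in (13). Hence it is a minimizer.

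Any other minimizer must have center $(0,w_b)$ and performance $t$. So it lies in $\widehat K_t$, and by (iii) it equals $(\theta\circ\omega,f\circ\omega)$ with $\omega(0)=0$. Since $\theta\circ\omega$ is inner, so is $\omega$. Conversely, composition with an inner function fixing $0$ changes neither the center nor the distribution of the boundary values.

Finally, $\min h\le\gamma(0)\le h(w_b)$ for all $b$ as above. As $b\to0$, the points $w_b$ remain bounded and $h(w_b)\to\min h$. Thus $\gamma(0)=\min h$. $\square$

For these $b$, if a graph $(z,g(z))$ attains (13), then $\theta\circ\omega$ is the identity, so $\theta$ is a rotation. In that case $g$ is flat and is the only function whose graph attains (13).

## §5 Appendix.

We give the three examples promised at the start.

*The inner function is needed.* Let $n=1$ and $\rho=|w^2-z|^2$, the model case of [DL]. The admissible pair $(\zeta^2,\zeta)$ shows that $\gamma(0)=0$. If $\|f^2-z\|_\infty<1$ for some $f\in H^\infty(D)$, then by Rouché's theorem $f^2$ has exactly one zero in $D$, counted with multiplicity. This is impossible. So for $0\le t<1$ the hull $\widehat K_t$ has points over $D$, but no graph is attached to $K_t$.

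For the other two examples we use Wermer's theorem [We]: there is a compact set $W\subset\Gamma\times\mathbf C$ whose hull projects onto $\overline D$ and contains no nonconstant analytic disk over $D$. Following an idea of Sibony described in [Du], take a smooth function $\psi\ge0$ on $\Gamma\times\mathbf C$ which vanishes exactly on $W$ and equals $|w_1|^2$ for large $|w_1|$.

*Exceptional levels occur.* Let $n=2$ and

$$\rho=|1+zw_2|^2+\psi(z,w_1).$$

Let $t\le1$, and let $\mu$ be a probability measure on $K_t$ which represents a point of $\widehat K_t$ over some $z_0\in D$. On $K_t$ we have

$$2\operatorname{Re}(zw_2)+|w_2|^2+\psi+1-t\le0.$$

On $\Gamma$ we have $z|z-z_0|^2=(z-z_0)(1-\bar z_0z)$, so $\int zw_2|z-z_0|^2\,d\mu=0$. Multiply the inequality by $|z-z_0|^2$ and integrate. It follows that $t=1$ and that $\mu$ is carried by $W\times\{0\}$. Since $W\times\{0\}\subset K_1$, the hull $\widehat K_1$ coincides over $D$ with $\widehat W\times\{0\}$. Its fibers are nonempty, and it contains no nonconstant disk over $D$. Thus the conclusions of Theorem 4(b) and (c) fail at $t=1$. Also $\gamma(0)=1$ is not attained, so the perturbation in Theorem 5 cannot be omitted.

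*Not every boundary point lies on a disk.* Let

$$\rho=|w_2|^2+\psi(z,w_1)$$

and let $t>0$. Then $|w_2|\le\sqrt t$ on $\widehat K_t$. A representing measure for a point where equality holds is carried by $\{|w_2|=\sqrt t\}$, and $\psi=0$ on that part of $K_t$. So these points form the subset $\widehat W\times\{|w_2|=\sqrt t\}$ of $\partial\widehat K_t$. By the maximum principle, a disk in $\widehat K_t$ centered at such a point has constant $w_2$. If its center lies over $D$, the disk is therefore constant. This happens at every level $t>0$.

## References

[Ah] L. V. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. 43 (1938), 359–364.

[Al] H. Alexander, *Projections of polynomial hulls*, J. Funct. Anal. 13 (1973), 13–19.

[AW] H. Alexander and J. Wermer, *Polynomial hulls with convex fibers*, Math. Ann. 271 (1985), 99–109.

[BK] E. Bedford and M. Kalka, *Foliations and complex Monge–Ampère equations*, Comm. Pure Appl. Math. 30 (1977), 543–571.

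[BT] E. Bedford and B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976), 1–44.

[Be] B. Berndtsson, *Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains*, Ann. Inst. Fourier 56 (2006), 1633–1662.

[Du] R. Dujardin, *Wermer examples and currents*, Geom. Funct. Anal. 20 (2010), 398–415.

[DL] J. Duval and M. Lawrence, *Polynomial hull of a torus fibered over the circle*, arXiv:1801.01685.

[EG] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[F] F. Forstnerič, *Polynomial hulls of sets fibered over the circle*, Indiana Univ. Math. J. 37 (1988), 869–889.

[HMa] J. W. Helton and D. E. Marshall, *Frequency domain design and analytic selections*, Indiana Univ. Math. J. 39 (1990), 157–184.

[HMe] J. W. Helton and O. Merino, *A fibered polynomial hull without an analytic selection*, Michigan Math. J. 41 (1994), 285–287.

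[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[NRS] S. Nemirovski, J. Reppekus and N. Shcherbina, *Hulls and boundaries*, arXiv:2605.25800.

[OT] T. Ohsawa and K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987), 197–204.

[P] E. A. Poletsky, *Holomorphic currents*, Indiana Univ. Math. J. 42 (1993), 85–144.

[Pm] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[Sh] N. Shcherbina, *On the polynomial hull of a graph*, Indiana Univ. Math. J. 42 (1993), 477–503.

[S1] Z. Słodkowski, *Polynomial hulls with convex sections and interpolating spaces*, Proc. Amer. Math. Soc. 96 (1986), 255–260.

[S2] Z. Słodkowski, *Polynomial hulls in $\mathbf C^2$ and quasicircles*, Ann. Scuola Norm. Sup. Pisa 16 (1989), 367–391.

[Sz] G. Stolzenberg, *A hull with no analytic structure*, J. Math. Mech. 12 (1963), 103–111.

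[St] E. L. Stout, *Polynomial Convexity*, Birkhäuser, 2007.

[Str] M. Struwe, *The existence of surfaces of constant mean curvature with free boundaries*, Acta Math. 160 (1988), 19–64.

[We] J. Wermer, *Polynomially convex hulls and analyticity*, Ark. Mat. 20 (1982), 129–135.

[W1] M. A. Whittlesey, *Polynomial hulls and $H^\infty$ control for a hypoconvex constraint*, arXiv:math/0001039.

[W2] M. A. Whittlesey, *Polynomial hulls and an optimization problem*, arXiv:math/0407023.

[W3] M. A. Whittlesey, *Riemann surfaces in fibered polynomial hulls*, Ark. Mat. 37 (1999), 409–423.

[YY] Y. Yang and Z. You, *Foliations and laminar currents for $C^2$ maximal plurisubharmonic functions*, arXiv:2610.28262.
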